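\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\sbra}[1]{\!\left[ #1 \right]}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the potential and duality formulas\\[2pt]
for generalized scale functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noba defined scale functions for standard processes with no positive jumps and
showed that they describe exit times, killed potential densities and duality.
We give a shorter proof of these results under the same assumptions.
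The potential formula is read off from one last-exit decomposition.
It gives an expression of the scale function by four values of the resolvent
density, and this expression is unchanged when we pass to the dual process.
\end{abstract}

\section{Introduction}

We begin with the classical case. Let $X$ be a spectrally negative L\'evy process
with Laplace exponent $\Psi$, and let $\Phi$ be the right inverse of $\Psi$.
The $q$-scale function $W^{(q)}$ vanishes on $(-\infty,0)$, and on $[0,\infty)$ it is
the continuous function with Laplace transform $1/(\Psi-q)$.
Write $T_a^+$ and $T_b^-$ for the passage times above $a$ and below $b$.
For $x,y\in(b,a)$,
\begin{align}
\bE_x\sbra{e^{-qT_a^+};T_a^+<T_b^-}=\frac{W^{(q)}(x-b)}{W^{(q)}(a-b)},\label{L1}
\end{align}
and the process killed on leaving $(b,a)$ has the $q$-potential density
\begin{align}
\frac{W^{(q)}(x-b)}{W^{(q)}(a-b)}W^{(q)}(a-y)-W^{(q)}(x-y)\label{L2}
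\end{align}
(see \cite[Chapter 8]{Kyp}). For $q>0$, the resolvent density $r^{(q)}$ of the
process without killing satisfies
\begin{align}
W^{(q)}(x-y)=\Phi'(q)e^{\Phi(q)(x-y)}-r^{(q)}(x,y),\label{L3}
\end{align}
which is the starting point of the approach of Pistorius \cite{Pis}.

Noba--Yano \cite{NobYan} expressed $W^{(q)}$ by the excursion measure away from a
point. Noba \cite{Nob} took their expression as the definition of a function
$W_X^{(q)}(x,y)$ for a standard process $X$ with no positive jumps.
He extended \eqref{L1} and \eqref{L2} to this setting, and he characterized duality
by a symmetry of the scale functions \cite[Theorems 3.4, 3.6 and 4.5]{Nob}.
(Numbering and descriptions of proofs refer to the arXiv version of \cite{Nob}.)
Noba--Yamato \cite{NobYam} and Yamato \cite{Yam} use the exit and potential formulas,
with some variants, and refer to the arguments of \cite{Nob} for their proofs.
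For skip-free Markov chains, analogues of \eqref{L3} were found by
Choi--Patie \cite{ChoPat} and Loeffen--Patie--Wang \cite[Theorem 3.1]{LPW}.

In this paper we prove Noba's three theorems in full, as Theorems \ref{exit},
\ref{pot} and \ref{dual}. The two long steps of the original argument are replaced
as follows.

The potential formula is obtained in \cite{Nob} first on the diagonal, by thinning
the excursion process at a regular point and by summing geometric series at an
irregular one. It is then carried over to $x<y$ and to $x>y$ separately.
We observe that, after division by $W_X^{(q)}(a,y)$, the formula is the
decomposition of the event $\{T_a^+<T_b^-\}$ at the last visit to $y$.
This proves it for all $x$ and $y$ at once.

The symmetry is obtained in \cite{Nob} from the duality of the killed processes.
Their densities are identified by fine and cofine continuity, variables are
separated, two unknown multipliers are determined, and the diagonal is reached
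by continuity. We use none of these steps. Instead we show that
\begin{align}
W_X^{(q)}(x,y)=\frac{r_X^{(q)}(x,a)\,r_X^{(q)}(b,y)}{r_X^{(q)}(b,a)}-r_X^{(q)}(x,y),
\qquad x,y\in(b,a).\label{four}
\end{align}
This extension of \eqref{L3} holds whether or not $X$ has a dual, and the symmetry
is visible in it.

Last-exit decompositions by compensation are classical (see Maisonneuve \cite{Mai}),
and several other ingredients come from \cite{Nob}. We keep its short proof of the
two-sided exit formula and its argument for the converse part of the duality theorem.
Splitting paths according to whether they visit $y$ occurs there in the case $x>y$.
Our proof of \eqref{four} is related to the derivation of \eqref{L3} for L\'evy
processes in its appendix.

Section \ref{Pre} fixes the setting and states the general facts that we use.
Section \ref{Sca} proves the exit and potential formulas.
Section \ref{Dua} proves \eqref{four} and the duality theorem.

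\section{Preliminaries}\label{Pre}

Let $\bT\subset\bR$ be an interval with end points $b_0<a_0$, and let $(X,\bP_x)$ be a
standard process on $\bT$ with lifetime $\zeta$, shifts $\theta_t$ and no positive
jumps. All points and levels belong to $\bT$ unless we say otherwise.
We write $T_x$, $T_x^+$ and $T_x^-$ for the infima of the times $t>0$ at which
$X_t=x$, $X_t\ge x$ and $X_t\le x$, respectively. We put $T^-_{-\infty}=\infty$, and
\emph{we put $e^{-q\infty}=0$ for every $q\ge0$, including $q=0$}.
The absence of positive jumps is used in the following form.
\begin{itemize}
\item[(S)] If $s<t$ and $X_s<z\le X_t$, then $u=\inf\{v>s:X_v\ge z\}$ belongs to
$(s,t]$ and $X_{u-}=X_u=z$.
\end{itemize}
Our assumptions are those of \cite{Nob}.
\begin{itemize}
\item[(A1)] The function $(x,y)\mapsto\bE_x[e^{-T_y}]$ is strictly positive and jointly
Borel measurable.
\item[(A2)] The resolvent kernels
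$R_X^{(q)}f(x)=\bE_x[\int_0^\infty e^{-qt}f(X_t)dt]$ are absolutely continuous with
respect to a reference measure $m$.
\end{itemize}

As in \cite{Nob}, we fix local times $\{L^y\}_{y\in\bT}$ satisfying
$\int_0^tf(X_s)ds=\int_\bT f(y)L^y_t\,m(dy)$ a.s.\ for measurable $f\ge0$.
They exist by \cite[Theorem 18.4]{GemHor}. The measure $dL^y$ is carried by
$\{t:X_t=y\}$. If $y$ is regular, that is, $\bP_y(T_y=0)=1$, then $L^y$ is a continuous
local time and we put $l_y=0$. Otherwise the visits to $y$ are isolated, and $dL^y$
gives each of them the same mass $l_y\in(0,\infty)$. In both cases
$\bE_y[\int_{[0,\infty)}e^{-qt}dL^y_t]\in(0,\infty)$ for $q>0$. We set
\begin{align}
r_X^{(q)}(x,y)=\bE_x\sbra{\int_{(0,\infty)}e^{-qt}dL^y_t},\qquad
r_X^{(q;b,a)}(x,y)=\bE_x\sbra{\int_{(0,T_a^+\wedge T_b^-]}e^{-qt}dL^y_t}.
\end{align}
By the occupation formula, these are the $q$-potential densities, with respect to $m$,
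of $X$ and of $X$ killed on leaving $(b,a)$. By (A1) and the strong Markov property
at $T_y$, we have $0<r_X^{(q)}(x,y)<\infty$ for $q>0$.

Let $G_y$ be the set of points $g$ in the closure of $\{t\ge0:X_t=y\}$ such that
$T_y\circ\theta_g>0$. For $g\in G_y$, the excursion $\epsilon_g$ is the path
$X_{g+\cdot}$ stopped on its return to $y$, if it returns. It does not start above $y$.
If $y$ is regular, let $n_y$ be It\^o's excursion measure associated with $L^y$.
Otherwise let $n_y$ be $1/l_y$ times the $\bP_y$-law of $X$ stopped at $T_y$.
We use two basic properties of $n_y$, neither of which depends on the direction of
the jumps.
\begin{itemize}
\item[(E1)] \emph{Compensation formula.} For a left-continuous adapted process
$H\ge0$ and a measurable functional $F\ge0$, with $0\cdot\infty=0$,
\[
\bE_x\Bigl[\sum_{g\in G_y}H_gF(\epsilon_g)\Bigr]
=n_y[F]\;\bE_x\sbra{\int_{[0,\infty)}H_t\,dL^y_t}.
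\]
\item[(E2)] \emph{Markov property.} Let $x>y$. Under $n_y$, on $\{T_x<\infty\}$ and
given the path up to $T_x$, the path after $T_x$ has the $\bP_x$-law of $X$ stopped
at $T_y$.
\end{itemize}
For regular $y$, see \cite[Chapter IV]{Ber}, \cite[Chapter III]{Blu} or \cite{Mai}.
For irregular $y$, (E1) is the strong Markov property of $X$ at the successive visits
to $y$, and (E2) is that at $T_x$.

\section{Scale functions and last exit times}\label{Sca}

\begin{Def}[{\cite[Definition 3.1]{Nob}}]
For $q\ge0$, the \emph{$q$-scale function} of $X$ is given by
\begin{align}
W_X^{(q)}(x,y)=\frac{1}{n_y[e^{-qT_x^+}]}\quad(x\ge y),\qquad
W_X^{(q)}(x,y)=0\quad(x<y),
\end{align}
with $1/\infty=0$.
\end{Def}

Let $q\ge0$ and $x,y<a$. Under $\bP_x$ we consider the last exit time
\[
\gamma=\sup\{t\in[0,T_a^+):X_t=y\},
\]
where $\gamma=-\infty$ if the set is empty or if $T_a^+=\infty$.
By (S) we have $\gamma<T_a^+$. If $\gamma\ge0$, then $\gamma$ is the only point of
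$G_y\cap[0,T_a^+]$ whose excursion reaches $a$, and
$T_a^+=\gamma+T_a^+(\epsilon_\gamma)$. If $\gamma=-\infty$, there is no such point.
So (E1), applied to the process $H_te^{-qt}1_{\{t\le T_a^+\}}$ and to $F=e^{-qT_a^+}$,
reads
\begin{align}
\bE_x\sbra{H_\gamma e^{-qT_a^+};\gamma\ge0}
=n_y[e^{-qT_a^+}]\;\bE_x\sbra{\int_{[0,T_a^+]}H_te^{-qt}dL^y_t}.\label{last}
\end{align}

We first check that we may divide by the scale function, and find its diagonal values.

\begin{Lem}\label{basic}
For $q\ge0$ and $y<a$, we have $0<W_X^{(q)}(a,y)<\infty$ and $W_X^{(q)}(y,y)=l_y$.
\end{Lem}

\begin{proof}
For $x=y$ and $H=1$, the left side of \eqref{last} is $\bE_y[e^{-qT_a^+}]$, which lies in
$(0,1]$ by (A1). This gives the first assertion.

Let $\sigma=\inf\{t>0:X_t>y\}$. The event $\{\sigma<\infty\}$ has positive
$\bP_y$-probability, and on it $X_\sigma=y$ and $\sigma\circ\theta_\sigma=0$.
Hence $\bP_y(\sigma=0)=1$ by the strong Markov property.
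If $y$ is irregular, this gives $n_y[e^{-qT_y^+}]=1/l_y$.
If $y$ is regular, then $\sigma=T_y=0$ a.s., so infinitely many excursions enter
$(y,\infty)$ before time $1$. Then (E1) with $H_t=e^{-t}$ gives
$n_y[e^{-qT_y^+}]=\infty$.
\end{proof}

\begin{Thm}\label{exit}
For $q\ge0$ and $x,y<a$, we have
\begin{align}
\bE_x\sbra{e^{-qT_a^+};T_a^+<T_y}=\frac{W_X^{(q)}(x,y)}{W_X^{(q)}(a,y)}.\label{avoid}
\end{align}
In particular, for $b<x<a$,
\begin{align}
\bE_x\sbra{e^{-qT_a^+};T_a^+<T_b^-}=\frac{W_X^{(q)}(x,b)}{W_X^{(q)}(a,b)}.\label{two}
\end{align}
\end{Thm}

\begin{proof}
Both sides of \eqref{avoid} vanish for $x<y$ by (S), and both equal
$l_y\,n_y[e^{-qT_a^+}]$ for $x=y$ by Lemma \ref{basic}.
For $x>y$, an excursion which reaches $a$ first hits $x$, at time $T_x^+$.
Hence (E2) gives
\[
n_y[e^{-qT_a^+}]=n_y[e^{-qT_x^+}]\;\bE_x\sbra{e^{-qT_a^+};T_a^+<T_y}.
\]
For \eqref{two}, take $y=b$ and note that $\{T_a^+<T_b\}=\{T_a^+<T_b^-\}$ by (S).
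\end{proof}

\begin{Thm}\label{pot}
Let $q\ge0$, $a\in\bT$ and $b\in\bT\cup\{-\infty\}$. For $x,y\in\bT\cap(b,a)$, we have
\begin{align}
r_X^{(q;b,a)}(x,y)
=\bE_x\sbra{e^{-qT_a^+};T_a^+<T_b^-}W_X^{(q)}(a,y)-W_X^{(q)}(x,y).\label{pot1}
\end{align}
In particular, if $b\in\bT$, then
\begin{align}
r_X^{(q;b,a)}(x,y)
=\frac{W_X^{(q)}(x,b)}{W_X^{(q)}(a,b)}W_X^{(q)}(a,y)-W_X^{(q)}(x,y).\label{pot2}
\end{align}
\end{Thm}

\begin{proof}
On $\{T_a^+<\infty\}$ we have $X\ge y>b$ throughout $[\gamma\vee0,T_a^+]$, since
otherwise (S) would give a visit to $y$ between $\gamma$ and $T_a^+$.
So, on this event, $T_a^+<T_b^-$ if and only if $\gamma\le T_b^-$.
Separating $\gamma\le0$ from $\gamma>0$, we get the disjoint union
\[
\{T_a^+<T_b^-\}=\{T_a^+<T_y\}\cup\{0<\gamma\le T_b^-\}.
\]
We integrate $e^{-qT_a^+}$, using \eqref{avoid} for the first set and \eqref{last} with
$H=1_{(0,T_b^-]}$ for the second:
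\[
\bE_x\sbra{e^{-qT_a^+};T_a^+<T_b^-}
=\frac{W_X^{(q)}(x,y)}{W_X^{(q)}(a,y)}+\frac{r_X^{(q;b,a)}(x,y)}{W_X^{(q)}(a,y)}.
\]
This is \eqref{pot1}, and \eqref{two} turns it into \eqref{pot2}.
\end{proof}

\section{Duality and scale functions}\label{Dua}

Let $\hX$ be a standard process on $\bT$ with no negative jumps which satisfies
(A1) and (A2) with the same measure $m$. The results of Section \ref{Sca} apply to
$-\hX$, whose local time at $-x$ is taken to be that of $\hX$ at $x$. Thus
\begin{align}
r_{-\hX}^{(q)}(-y,-x)=r_{\hX}^{(q)}(y,x),\qquad
r_{-\hX}^{(q;-a,-b)}(-y,-x)=r_{\hX}^{(q;b,a)}(y,x).\label{refl}
\end{align}

\begin{Def}
Suppose that $m$ is a Radon measure. The processes $X$ and $\hX$ are
\emph{in duality relative to $m$} if
\begin{align}
\int_\bT f\,R_X^{(q)}g\,dm=\int_\bT g\,R_{\hX}^{(q)}f\,dm\label{dualdef}
\end{align}
for all $q>0$ and all measurable $f,g\ge0$.
\end{Def}

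A pointwise statement about scale functions needs a normalization of the local times.
Indeed, if $m(\{y\})=0$, then doubling $L^y$ preserves the occupation formula and
doubles $W_X^{(q)}(\cdot,y)$. For processes in duality, the local times can be chosen
so that
\begin{align}
r_X^{(q)}(x,y)=r_{\hX}^{(q)}(y,x),\qquad q>0,\ x,y\in\bT\label{norm}
\end{align}
(Revuz \cite[Section V.1]{Rev}). Theorem 4.5 of \cite{Nob} is stated for local times
chosen in this way, and we keep that convention.

\begin{Thm}\label{dual}
Suppose that $X$ and $\hX$ are in duality relative to $m$. Then
\begin{align}
W_X^{(q)}(x,y)=W_{-\hX}^{(q)}(-y,-x),\qquad q\ge0,\ x,y\in(b_0,a_0).\label{sym}
\end{align}
Conversely, if $\bT$ is open and \eqref{sym} holds for some choice of local times as in
Section \ref{Pre}, then $X$ and $\hX$ are in duality relative to $m$.
\end{Thm}

The proof rests on a lemma about $X$ alone.

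\begin{Lem}\label{rank}
For $q>0$, $b,a\in\bT$ and $x,y\in(b,a)$, we have
\begin{align}
W_X^{(q)}(x,y)=\frac{r_X^{(q)}(x,a)\,r_X^{(q)}(b,y)}{r_X^{(q)}(b,a)}-r_X^{(q)}(x,y).
\tag{\ref{four}}
\end{align}
\end{Lem}

\begin{proof}
Put $h=\bE_b[e^{-qT_x^+}]$. For every $z>b$,
\[
\bE_b\sbra{\int_{(0,T_x^+]}e^{-qt}dL^z_t}=h\,W_X^{(q)}(x,z).
\]
For $z<x$ this is \eqref{pot1} for the interval $(-\infty,x)$, because
$W_X^{(q)}(b,z)=0$. For $z\ge x$ both sides equal $h\,l_x1_{\{z=x\}}$, by (S) and
Lemma \ref{basic}. The strong Markov property at $T_x^+$ now gives
\[
r_X^{(q)}(b,z)=h\bigl(W_X^{(q)}(x,z)+r_X^{(q)}(x,z)\bigr).
\]
Divide this equation for $z=y$ by the same equation for $z=a$, in which
$W_X^{(q)}(x,a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Suppose that $X$ and $\hX$ are in duality. Let $q>0$ and $x,y\in(b_0,a_0)$, and choose
$b,a\in\bT$ with $x,y\in(b,a)$. We apply Lemma \ref{rank} to $-\hX$ and the interval
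$(-a,-b)$. By \eqref{refl},
\[
W_{-\hX}^{(q)}(-y,-x)
=\frac{r_{\hX}^{(q)}(y,b)\,r_{\hX}^{(q)}(a,x)}{r_{\hX}^{(q)}(a,b)}-r_{\hX}^{(q)}(y,x).
\]
By \eqref{norm}, the right side is that of \eqref{four}. This proves \eqref{sym} for
$q>0$. The case $q=0$ follows by monotone convergence under the excursion measures.

Conversely, suppose that $\bT$ is open and that \eqref{sym} holds. Let $q>0$.
Formula \eqref{pot2} for $-\hX$, together with \eqref{refl} and \eqref{sym}, gives
\[
r_{\hX}^{(q;b,a)}(y,x)
=\frac{W_X^{(q)}(a,y)}{W_X^{(q)}(a,b)}W_X^{(q)}(x,b)-W_X^{(q)}(x,y)
=r_X^{(q;b,a)}(x,y)
\]
for $x,y\in(b,a)$. Let $b\downarrow b_0$ and $a\uparrow a_0$. For $t<\zeta$, the path
of a standard process on $[0,t]$ stays in a compact subset of $\bT$
\cite[Section I.9]{BluGet}, and so it eventually lies in $(b,a)$. Hence monotone
convergence gives \eqref{norm}. Integrating \eqref{norm} against
$f(x)g(y)\,m(dx)\,m(dy)$, we obtain \eqref{dualdef}.\footnote{Tonelli's theorem applies
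because $r_X^{(q)}(x,y)$ is measurable in $y$ and right-continuous in $x$. For the
latter, let $z\downarrow x$ in
$r_X^{(q)}(x,y)=\bE_x[\int_{(0,T_z^+]}e^{-qt}dL^y_t]+\bE_x[e^{-qT_z^+}]\,r_X^{(q)}(z,y)$,
and note that $T_z^+\downarrow0$ $\bP_x$-a.s.\ by the proof of Lemma \ref{basic}.}
\end{proof}

\begin{Rem}
For a spectrally negative L\'evy process and Lebesgue measure, we have
$r^{(q)}(x,y)=\Phi'(q)e^{-\Phi(q)(y-x)}$ when $x<y$. The quotient in \eqref{four} then
equals $\Phi'(q)e^{\Phi(q)(x-y)}$, so that \eqref{four} reduces to \eqref{L3}.
\end{Rem}

\end{document}
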